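# First-Order Languages of Points and Intervals over Arbitrary Classes of Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie, Durhan and Sciavicco classified, by expressive power, the two-sorted first-order languages built from the basic relations between points and intervals over four classes of linear orders: all, weakly discrete, dense, and unbounded orders. We solve the problem for every class of linear orders. A single finite table of sets of relations, each with a simple condition on the class, determines which sets define which relations, and hence all minimally complete and maximally incomplete sets. This settles the case of finite orders, and it covers well-orders and individual time lines such as $\mathbb N$. Exactly 459 different classifications occur.

*Keywords:* interval temporal logic; Allen's relations; definability; equality-free logic.

## 1. Introduction

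Time can be described by instants, by periods, or by both. On a linear order, two intervals stand in one of Allen's thirteen relations [All83], a point has one of five positions relative to an interval, and two points compare in one of three ways. Each selection of these relations yields a two-sorted first-order language. Which selections are equally expressive depends on the underlying orders. For example, we shall see that the relation "is an interior point of" defines all the others over the non-negative reals, but not over the reals, nor over the natural numbers.

**Previous Work and Motivations.** First-order theories of intervals were developed by van Benthem [vB91] and by Allen and Hayes [AH85], who derived Allen's relations from *meets*. Conradie, Durhan and Sciavicco posed the classification problem for the two-sorted language, with equality treated like any other relation. Their main theorem in [CDS18] lists the minimally complete and maximally incomplete sets over the class $\mathsf{Lin}$ of all linear orders and the class $\mathsf{Dis}$ of weakly discrete ones. The sequel [CDS20] treats the classes $\mathsf{Den}$ and $\mathsf{Unb}$ of dense and of unbounded orders. The class $\mathsf{Fin}$ of finite orders was postponed in [CDS18], and it is not among the classes of [CDS20].

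Those papers proceed class by class, finding defining formulas and matching counterexamples. We instead describe the truth preserving relations between two arbitrary point-interval structures. The outcome, Theorem 5.1, answers every definability question over every class, whether or not the class is axiomatizable or closed under reversal. It implies that a class behaves exactly like $\mathsf{Lin}$ if and only if it contains orders of sizes 2, 3 and 4 and its sizes have no finite bound. The proof does not rely on the earlier classifications.

**Structure of the paper.** Section 2 fixes the notation and introduces the table. Section 3 proves the definability results and Section 4 the undefinability results. Section 5 states the classification and draws its consequences.

## 2. Basics

### 2.1. Syntax and semantics

All linear orders have at least two points, and $D^\partial$ is the reverse of $D$. An *interval* is a pair $[a,c]$ with $a<c$. The structure $\mathcal F(D)$ has a sort of points and a sort of intervals. It carries the order $<$ on points, the equalities $E=\{=_p,=_i\}$, and the following relations.

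- For $x=[a,c]$ and a point $p$, the *mixed* relations $xP_0p,\dots,xP_4p$ mean, respectively, $p<a$, $\ p=a$, $\ a<p<c$, $\ p=c$, $\ c<p$.
- For $x=[a,c]$ and $y=[a',c']$, the relations in $\mathfrak A=\{\mathsf m,\mathsf b,\mathsf s,\mathsf f,\mathsf d,\mathsf o\}$ are:
  - *meets*, $x\,\mathsf m\,y$: $c=a'$;
  - *before*, $x\,\mathsf b\,y$: $c<a'$;
  - *starts*, $x\,\mathsf s\,y$: $a=a'$ and $c<c'$;
  - *finishes*, $x\,\mathsf f\,y$: $a'<a$ and $c=c'$;
  - *during*, $x\,\mathsf d\,y$: $a'<a$ and $c<c'$;
  - *overlaps*, $x\,\mathsf o\,y$: $a<a'<c<c'$.

As in [CDS18], $\mathfrak R^+$ is the set of these 14 relations, $\mathfrak I^+=\mathfrak A\cup\{=_i\}$, and $\mathfrak M^+=\{P_0,\dots,P_4\}$. Inverses are trivially definable and are omitted.

For $S\subseteq\mathfrak R^+$, the language $FO+S$ has truth constants and the symbols of $S$, with no built-in equality. Given a non-empty class $\mathrm C$ of linear orders, we write $FO+S\to_{\mathrm C}r$ if one $FO+S$-formula defines $r$ in $\mathcal F(D)$ for all $D\in\mathrm C$. The set of such $r$ is $\mathrm{cl}_{\mathrm C}(S)$. A set $S$ is *closed* if $\mathrm{cl}_{\mathrm C}(S)=S$. It is *$X$-complete* if $X\subseteq\mathrm{cl}_{\mathrm C}(S)$, and *$X$-incomplete* otherwise.

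We write $\bot,\bot+1,\bot+2$ for the first three points of $D$ and $\top,\top-1,\top-2$ for the last three, when they exist. Removing a point that does not exist has no effect. The points of $D^\circ=D\setminus\{\bot,\top\}$ are *inner*, and so are the intervals with both endpoints in $D^\circ$. The *interior* of $[a,c]$ is $\operatorname{int}[a,c]=\{p: a<p<c\}$. A *jump* is an interval with empty interior.

A *left line* is the set of all intervals with a given left endpoint, and *right lines* are defined dually. An isomorphism or anti-isomorphism of orders acts on intervals through their endpoints. *Symmetry* means reversing all orders and exchanging $P_0\leftrightarrow P_4$, $P_1\leftrightarrow P_3$ and $\mathsf s\leftrightarrow\mathsf f$.

### 2.2. (Un)definability and truth preserving relations

Let $\zeta$ be a total and surjective relation from $\mathcal F(D)$ to $\mathcal F(D')$ that preserves sorts. It *respects* $r$ if $r(u,v)\Leftrightarrow r(u',v')$ whenever $u\zeta u'$ and $v\zeta v'$, and it *breaks* $r$ otherwise. Following [CDS18], we call $\zeta$ an *$S$-relation* if it respects every member of $S$. By induction on formulas, it then respects everything expressed by an $FO+S$-formula.

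We need a converse. Let $\overline{\mathrm C}$ be the class of models of the first-order theory of $\mathrm C$. The next lemma is a form of Beth's theorem; see [CDJ96] for the underlying model theory of logic without equality.

**Lemma 2.1.** *$FO+S\to_{\mathrm C}r$ if and only if every $S$-relation between members of $\overline{\mathrm C}$ respects $r$.*

*Proof.* The correctness of a definition is a first-order statement about the order, so it passes from $\mathrm C$ to $\overline{\mathrm C}$. This gives one direction.

Suppose that $r$ is not definable. Up to isomorphism, the structures $\mathcal F(D)$ with $D\in\overline{\mathrm C}$ form an elementary class. In it there are pairs $(u,v)$ and $(u',v')$, possibly in different structures, with the same $FO+S$-type and with $r(u,v)$ and $\neg r(u',v')$. Otherwise, by compactness, each pair in $r$ would satisfy an $FO+S$-formula implying $r$, and a finite disjunction of these formulas would define $r$.

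Append to $(u,v)$ an enumeration of its structure. By compactness, $(u',v')$ can be prolonged, in an elementary extension of its own structure, to a sequence with the same $FO+S$-type. Repeat this $\omega$ times, alternating sides, and take the unions of the two elementary chains. Pairing corresponding entries gives an $S$-relation that breaks $r$. ∎

### 2.3. Strategy

Tab. 1 lists the obstructions to definability. Every row comes with its symmetric row, in which both the set and the condition are mirrored; we mark it with a prime. A row and its sets are *active* for $\mathrm C$ when the condition of the row holds.

**Table 1. The obstructions.**

*Point rows.* A core $M$ contributes the two sets $M\cup E$ and $M\cup\{=_i\}$.

| Row | Core | Some $D\in\mathrm C$ has |
|---|---|---|
| p1 | $\mathfrak A$ | at least 3 points |
| p2 | $\mathfrak A\cup\{P_0\}$ | at least 3 points, and $\top-1$ |
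| p3 | $\mathfrak A\cup\{P_2\}$ | at least 3 points, $\bot$ and $\top$ |
| p4 | $\mathfrak A\cup\{P_0,P_2,P_4\}$ | exactly 2 points |

*Interval rows.* A core $M$ contributes the two sets $M\cup E$ and $M\cup\{=_p\}$.

| Row | Cores | Some $D\in\mathrm C$ has |
|---|---|---|
| i1 | $\{<,P_0,P_1\}$ | at least 4 points |
| i2 | $\{<,P_0,P_1,\mathsf b\}$ | at least 4 points, and $\top-1$ |
| i3 | $\{<,P_0,P_1,\mathsf d\}$ | at least 4 points, and $\bot+2$ |
| i4 | $\{<,P_0,P_1,\mathsf o\}$ | at least 4 points, $\bot+1$ and $\top$ |
| i5 | $\{<,P_2,\mathsf o\}$ | an inner jump and another jump |
| i6 | $\{<,P_2,\mathsf d,\mathsf o\}$ | at least 4 points, $\bot+1$ and $\top-1$ |
| i7 | $\{<,\mathsf o\}$ | an inner jump, $\bot$ and $\top$ |
| i8 | $\{<,\mathsf b,\mathsf d\}$, $\{<,\mathsf b,\mathsf o\}$ | exactly 4 points |
| i9 | $\{<,P_0,P_1,\mathsf b,\mathsf d,\mathsf o\}$, $\{<,P_2,\mathsf b,\mathsf d,\mathsf o\}$ | exactly 3 points |

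*Other rows.* Each contributes the one set shown.

| Row | Set | Condition |
|---|---|---|
| e1 | $\{=_p,P_1\}$ | some $D\in\mathrm C$ has at least 4 points |
| e2 | $\{=_p,P_1,\mathsf b,\mathsf d,\mathsf o\}$ | some $D\in\mathrm C$ has exactly 3 points |
| e3 | $E\cup\{P_2,\mathsf b,\mathsf d\}$ | some $D\in\mathrm C$ has exactly 4 points |
| r1 | $E\cup\{P_2,\mathsf d\}$ | $D^\partial\in\overline{\mathrm C}$ for some $D\in\overline{\mathrm C}$ with at least 4 points |
| r2 | $E\cup\{<,\mathsf d\}$ | $D^\partial\cong D$ for some $D\in\overline{\mathrm C}$ with at least 4 points |
| u1 | $E\cup\mathfrak A\cup\{<\}$ | $\overline{\mathrm C}$ has an infinite member |
| u2 | $E\cup\{<,P_0,P_1,\mathsf s\}$ | $\overline{\mathrm C}$ has an infinite member |
| u3 | $E\cup\{P_1,\mathsf s\}$ | $\overline{\mathrm C}$ has an infinite member |

The properties in the p-, i- and e-rows are first-order, so $\mathrm C$ may be replaced there by $\overline{\mathrm C}$. By compactness, the u-rows are active exactly when the sizes of the members of $\mathrm C$ have no finite bound.

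Let $[S]_{\mathrm C}$ be the intersection of the active sets containing $S$, or $\mathfrak R^+$ if there is none. We shall prove that $\mathrm{cl}_{\mathrm C}(S)=[S]_{\mathrm C}$. The main step is to show that, with few exceptions, an $S$-relation differs from an order isomorphism only by confusing elements that $S$ cannot tell apart.

## 3. Completeness Results in an Arbitrary Class

### 3.1. Twins

Let $r\notin E$, and let $u,v$ have the same sort. Write $u\approx_r v$ if replacing $u$ by $v$ in one argument of $r$ never changes its truth value. This is the Leibniz congruence of $r$. It is $FO+\{r\}$-definable, and it is total on a sort that $r$ does not involve. Distinct elements with $u\approx_r v$ are *$r$-twins*. Put $T(u,v)=\{r\notin E: u\approx_r v\}$.

**Table 2. Twins.**

| $r$ | Pairs of points | Pairs of intervals |
|---|---|---|
| $<$ | none | all |
| $P_0$ | $\{\top-1,\top\}$ | same left endpoint |
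| $P_1$ | none | same left endpoint |
| $P_2$ | $\{\bot,\top\}$ | both are jumps |
| $P_3$ | none | same right endpoint |
| $P_4$ | $\{\bot,\bot+1\}$ | same right endpoint |
| $\mathsf m,\mathsf s,\mathsf f$ | all | none |
| $\mathsf b$ | all | the left endpoints are equal or are $\bot,\bot+1$, and the right endpoints are equal or are $\top-1,\top$ |
| $\mathsf d$ | all | both are among $[\bot,\bot+1]$, $[\bot,\bot+2]$, $[\top-2,\top]$, $[\top-1,\top]$ |
| $\mathsf o$ | all | each is a jump or is $[\bot,\top]$ |

**Lemma 3.1.** *The $r$-twins are exactly the pairs of distinct elements listed in Tab. 2.*

*Proof.* The entries for $<$ and for the mixed relations follow from the definitions, since a non-empty interior determines its interval.

The intervals that meet $x$ determine its left endpoint, and those met by $x$ determine its right endpoint. The relation $\mathsf s$ linearly orders each left line and holds nowhere else, and at most one left line is a singleton. The case of $\mathsf f$ is symmetric.

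The intervals before $[a,c]$ are those with both endpoints below $a$. Two different values of $a$ give the same set exactly when they are $\bot$ and $\bot+1$. The dual statement holds for $c$.

An interval is determined by the set of intervals during it, if that set is non-empty, and likewise by the set of intervals that it is during. So the $\mathsf d$-twins are the $\mathsf d$-isolated intervals, which are the non-inner intervals with at most one interior point. In the same way, the intervals overlapping $x$, or those overlapped by $x$, determine $\operatorname{int}x$ and hence $x$, if there are any. The $\mathsf o$-isolated intervals are the jumps and $[\bot,\top]$. ∎

In particular, each of $<$ and $P_1$ defines $=_p$, and $\mathsf s$ defines $=_i$.

**Lemma 3.2.** *Fix $D$ and a sort. Consider the sets $T(u,v)$ for distinct $u,v$ of that sort, and the cores of the rows of that sort whose condition $D$ satisfies. Each set of either family is the intersection of one or more sets of the other.*

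*Proof.* *Points.* If $|D|=2$, the only pair gives p4. If $|D|\ge3$, the three special pairs of Tab. 2 are distinct, and they give p2, p3 and p2′. Every other pair gives p1. The core of p1 is always the intersection of the sets given by the three pairs among any three points.

*Intervals.* If $|D|=2$, both families are empty. If $|D|=3$, the three pairs give the cores of i9 and i9′. Let $|D|\ge4$.

Among the pairs with a common left endpoint,
$$\{[a,\top-1],[a,\top]\},\qquad\{[\bot,\bot+1],[\bot,\bot+2]\},\qquad\{[\bot,\bot+1],[\bot,\top]\}$$
give i2, i3 and i4, and all others give i1. The core of i1 is always the intersection of the sets given by the three pairs among three intervals of one left line. Pairs with a common right endpoint are symmetric.

For a pair that shares neither its left nor its right endpoint, use the first applicable case below.

- Both intervals are jumps. The pair gives i5 if one of them is inner, and i6 otherwise.
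- They are $\mathsf o$-twins, hence an inner jump and $[\bot,\top]$. The pair gives i7 if $|D|>4$, and $\{<,\mathsf b,\mathsf o\}$ if $|D|=4$. In the latter case the core of i7 is the intersection of this set with the core of i5.
- They are $\mathsf d$-twins. If $|D|=4$ and they are $[\bot,\bot+2]$ and $[\top-2,\top]$, the pair gives $\{<,\mathsf b,\mathsf d\}$. Otherwise it gives $\{<,\mathsf d\}$. Then $D$ satisfies i6 and one of i3, i3′, and these two cores intersect in $\{<,\mathsf d\}$.
- They are $\mathsf b$-twins. The pair gives $\{<,\mathsf b\}$. Then $D$ satisfies i2 and i2′, whose cores intersect in this set.
- Otherwise the pair gives $\{<\}$, the intersection of the cores of i1 and i1′.

Conversely, the condition of each row guarantees that the pairs used for its core exist. ∎

### 3.2. Recovering the order from one relation

**Lemma 3.3.** *Let $\alpha:D\setminus\{\top\}\to D'\setminus\{\top\}$ and $\beta:D\setminus\{\bot\}\to D'\setminus\{\bot\}$ be bijections such that $a<c\Leftrightarrow\alpha(a)<\beta(c)$. Then $\alpha\cup\beta$ is an isomorphism $D\to D'$.*

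*Proof.* For inner $p$ we have $\beta(p)\le\alpha(p)$, because $p\not<p$. Hence $a<p$ implies $\alpha(a)<\beta(p)\le\alpha(p)$, so $\alpha$ is increasing.

Suppose that $\beta(p)<\alpha(p)$. Then $\beta(p)$ is not the greatest point, so $\beta(p)=\alpha(a)$ for some $a<p$. This contradicts $\alpha(a)<\beta(p)$. Thus $\alpha\cup\beta$ is a function, and it is increasing and onto. ∎

**Lemma 3.4.** *Let $|D|\ge3$, and let a bijection $g:D^\circ\to D'^\circ$ carry the non-empty interiors of $D$ onto those of $D'$. Then $g$ extends to an isomorphism or an anti-isomorphism $D\to D'$. If $|D|=3$, it extends to an isomorphism.*

*Proof.* An inner point lies weakly between two inner points if and only if it belongs to every interior containing both. So $g$ preserves betweenness, and is therefore increasing or decreasing. Reversing $D'$ if necessary, assume that it is increasing; no reversal is needed if $|D|=3$.

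Now $\bot$ exists if and only if some non-empty interior is an initial segment of $D^\circ$, and dually for $\top$. So $D$ and $D'$ have the same kinds of endpoints, and $g$ extends. ∎

Let $\gamma:\mathcal F(D)\to\mathcal F(D')$ be a bijection that preserves sorts. We say that $\zeta$ *follows $\gamma$ modulo $S$* if $u\zeta u'$ implies $u'\approx_t\gamma(u)$ for every $t\in S\setminus E$. We add "on intervals" when this is required only of intervals. Put $K=\{P_2,\mathsf b,\mathsf d,\mathsf o\}$.

**Lemma 3.5.** *Let $t\in K$ be non-empty in $\mathcal F(D)$, and let $\zeta$ be a $\{t\}$-relation from $D$ to $D'$. Then, on intervals, $\zeta$ follows modulo $\{t\}$ an isomorphism or anti-isomorphism $g_t:D\to D'$. We can, and always do, choose $g_t$ increasing unless $t=P_2$ and $|D|\ge4$, or $t=\mathsf d$ and $|D|\ge5$.*

*Proof.* The relation $t$ is also non-empty in $\mathcal F(D')$. So both orders have at least three points, and at least four if $t\ne P_2$.

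*Case $t=P_2$.* The inner points are those lying in some interior, and they have no $P_2$-twins. So $\zeta$ restricts to a bijection $g:D^\circ\to D'^\circ$, and $x\zeta x'$ implies $\operatorname{int}x'=g(\operatorname{int}x)$. Lemma 3.4 applies.

*Case $t=\mathsf b$.* An interval is before some interval exactly when its right endpoint is a non-greatest point of $D^\circ$. Two such intervals have the same right endpoint exactly when they are before the same intervals. So $\zeta$ induces, through right endpoints, a bijection $\alpha$ between the non-greatest points of $D^\circ$ and of $D'^\circ$. Dually, through left endpoints, it induces a bijection $\beta$ between their non-least points.

Since $\zeta$ respects $\mathsf b$, Lemma 3.3 gives an isomorphism $g:D^\circ\to D'^\circ$. The point $\bot$ exists exactly when some interval has nothing before it, and dually for $\top$. So $g$ extends to $D\to D'$. If $x\zeta x'$, then by construction $x'$ and $g(x)$ have the same intervals before them and the same intervals after them.

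*Case $t=\mathsf o$.* Put $B=D\setminus\{\top\}$ and $B'=D'\setminus\{\top\}$. The set $\mathrm{In}(y)=\{x:x\,\mathsf o\,y\}$ is non-empty exactly when $y$ is not a jump and does not start at $\bot$. The left endpoints of these intervals $y$ form $B^\circ$. For two such intervals, the sets $\mathrm{In}$ are comparable by inclusion exactly when the left endpoints agree. So $\zeta$ induces a bijection $g:B^\circ\to B'^\circ$.

The intervals $x$ that overlap something are the non-jumps of $B$. For these, $p\in\operatorname{int}x$ holds exactly when $x$ overlaps an interval starting at $p$. Hence $x\zeta x'$ implies $\operatorname{int}x'=g(\operatorname{int}x)$. By Lemma 3.4, $g$ extends to $B\to B'$, and $\zeta$ agrees with $g$ on the non-jumps of $B$. If $|B|\ge4$, two of them overlap, which forces $g$ to be increasing. If $|B|=3$, we choose it increasing.

The remaining non-isolated intervals are the $[p,\top]$ with $p\in B^\circ$, and they exist exactly when $\top$ does. So $g$ extends to $D\to D'$, and it agrees with $\zeta$ on these intervals too. Finally, all isolated intervals are $\approx_{\mathsf o}$-equivalent.

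*Case $t=\mathsf d$.* The inner intervals are those that are during some interval. For inner $x,y$, we have $x\subseteq y$ exactly when $\forall z\,(y\,\mathsf d\,z\to x\,\mathsf d\,z)$. So $\zeta$ restricts to an inclusion isomorphism $\theta$ from the intervals of $D^\circ$ to those of $D'^\circ$.

We recover the lines of $D^\circ$ as cliques, as one does for line graphs [Whi32]. Two distinct intervals lie on a common line exactly when they are comparable and the intervals between them form a chain. If three intervals are pairwise on common lines, all three are on one line. Hence $\theta$ maps the *long* lines, those with at least two members, bijectively onto the long lines.

Distinct lines that intersect are of opposite kinds, one left and one right. Moreover, any two long left lines meet a common long right line, and each long right line meets a long left line. So $\theta$ either keeps the kind of every long line or changes the kind of every long line. In the second case, reverse $D'$. If $|D|=4$, there are no long lines and no reversal is needed.

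Now $\theta[a,c]=[\alpha(a),\beta(c)]$ for bijections $\alpha,\beta$ as in Lemma 3.3. So $\theta$ is induced by an isomorphism $g:D^\circ\to D'^\circ$.

The intervals during $x$ are those with both endpoints in $\operatorname{int}x$. So $x\zeta x'$ implies $\operatorname{int}x'=g(\operatorname{int}x)$ whenever either interior has at least two points. The point $\bot$ exists exactly when such an interior is an initial segment of $D^\circ$, and dually for $\top$. Thus $g$ extends to $D\to D'$ and agrees with $\zeta$ on all non-isolated intervals. The isolated ones are $\approx_{\mathsf d}$-equivalent. ∎

### 3.3. Definability in $\mathfrak R^+$

On the order $0<1<2<3$, let $\sigma$ exchange the points $1,2$, exchange the intervals $[0,2],[1,3]$, and fix everything else. It respects $E\cup\{P_2,\mathsf b,\mathsf d\}$. This map appears in [CDS18].

Call $(S,D)$ *degenerate* if, up to symmetry, one of the following holds:

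- **(D1)** $D$ is finite, $|D|\ge3$, and every member of $S\setminus\{=_p,P_1\}$ is empty in $\mathcal F(D)$;
- **(D2)** $D$ is infinite and $S\subseteq E\cup\{<,P_0,P_1,\mathsf s\}$.

**Lemma 3.6.** *Let $\zeta$ be an $S$-relation from $D$ to $D'$, where $|D'|\le|D|$ and $(S,D)$ is not degenerate. Then, on intervals, $\zeta$ follows modulo $S$ a map $\gamma$ of one of these kinds:*

- *(a) an isomorphism;*
- *(b) an anti-isomorphism, where $|D|\ge4$ and $S\subseteq E\cup\{<,P_2,\mathsf d\}$;*
- *(c) the map $\sigma$, where $|D|=|D'|=4$ and $P_2\in S\subseteq E\cup\{<,P_2,\mathsf b,\mathsf d\}$.*

*Proof.* Call $P_0,P_1,\mathsf s,\mathsf m$ *left* relations, and $P_3,P_4,\mathsf f,\mathsf m$ *right* relations. Each left relation expresses that $x$ and $y$ have the same left endpoint. The respective formulas are
$$x\approx_{P_0}y,\qquad x\approx_{P_1}y,\qquad x\,\mathsf s\,y\vee y\,\mathsf s\,x\vee x\approx_{\mathsf s}y,\qquad \forall z\,(z\,\mathsf m\,x\leftrightarrow z\,\mathsf m\,y).$$
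So if $S$ has a left relation, $\zeta$ induces a bijection $\alpha:D\setminus\{\top\}\to D'\setminus\{\top\}$ between left endpoints. Dually, a right relation gives a bijection $\beta$ between right endpoints.

If $S$ has both a left and a right relation, then $\zeta$ sends $[a,c]$ to $[\alpha(a),\beta(c)]$, and Lemma 3.3 gives (a). By symmetry, we may therefore assume that $S$ has no right relation. Let $N$ be the set of members of $S\cap K$ that are non-empty in $\mathcal F(D)$. The other members of $S\cap K$ are empty in both structures and impose no requirement.

*Case 1: $N\neq\emptyset$ and $S$ has a left relation.* Let $t\in N$. If $g_t$ were decreasing, then $t=P_2$ and $|D|\ge4$, or $t=\mathsf d$ and $|D|\ge5$. In either case some left line contains two intervals without $t$-twins. Then $\zeta$ would send them to their $g_t$-images, which have different left endpoints. So $g_t$ is increasing.

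Identify $D'$ with $D$ through $g_t$. Then $\alpha$ is a permutation. It fixes $a$ whenever some interval starts at $a$ and all its $t$-twins do too. By Tab. 2, this applies to every $a$ except possibly one:

- If $t=\mathsf b$, the possible exception is $\bot+1$, since $[\bot,\bot+1]$ has no $\mathsf b$-twin.
- If $t\ne\mathsf b$, it is $\top-1$, since every point with two points above it starts an interval without $t$-twins.

A permutation cannot move exactly one point, so $\alpha$ is the identity. In other words, every $g_t$ with $t\in N$ extends $\alpha$. Hence all these maps are one isomorphism $\gamma$, and on intervals $\zeta$ follows it modulo $N\cup\{<,P_0,P_1\}$.

If $\mathsf s\in S$, then $\gamma^{-1}\circ\zeta$ is an automorphism of each left line, ordered by $\mathsf s$. Its orbits are finite, because a $\approx_t$-class meets a line in a finite set. It is therefore the identity. This gives (a).

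*Case 2: $N\ne\emptyset$ and $S\subseteq E\cup K\cup\{<\}$.* If the maps $g_t$ with $t\in N$ coincide, we have (a) or (b).

They do coincide if $D$ is infinite. Indeed, let $t,t'\in N$, and let $Z=\{\bot,\bot+1,\top-1,\top\}\subseteq D'$. A non-jump with endpoints outside $Z$ has no twins for any relation in $K$, so it is fixed by $h=g_{t'}\circ g_t^{-1}$. Every point outside $Z$ is the only common endpoint of two such intervals, so it is fixed too. Thus $h$ is increasing and moves finitely many points, and it is the identity.

Now let $D=D'=\{0,\dots,n-1\}$. Suppose that $g_t$ is the reflection, so that $t\in\{P_2,\mathsf d\}$, and that $g_{t'}$ is the identity.

If $n\ge5$, the interval $[0,3]$ is moved by the reflection and has no twins for $P_2,\mathsf d,\mathsf o$. So $t'=\mathsf b$. But $\zeta$ sends $[0,2]$ (if $t=P_2$) or $[1,2]$ (if $t=\mathsf d$) to its mirror image, which is not $\approx_{\mathsf b}$-equivalent to it. This is a contradiction.

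Hence $n=4$ and $t=P_2$. Then $\zeta$ exchanges $[0,2]$ and $[1,3]$, so $\mathsf o\notin S$. On intervals, $\sigma$ agrees with the reflection up to $\approx_{P_2}$, and with the identity up to $\approx_{\mathsf b}$ and $\approx_{\mathsf d}$. This gives (c).

*Case 3: $N=\emptyset$.* By non-degeneracy, $D$ is finite, and either $|D|=2$ or $S$ contains one of $\mathsf s,=_i,<,P_0$. In the latter case $\zeta$ induces a bijection on intervals, on points, or on left endpoints. So in both cases $|D'|=|D|$. Identify the two orders and let $\gamma$ be the identity. The case $|D|=2$ is trivial.

If $\mathsf s\in S$, then $\zeta$ is the identity on intervals, because the left lines are finite chains of different sizes. Otherwise it suffices to show that $\alpha$ is the identity when $S$ contains $P_0$ or $P_1$. If $S$ contains $P_0$, or both $P_1$ and $<$, then $\alpha$ is increasing. If it contains $P_1$ and $=_i$, then $\alpha$ preserves the sizes of left lines. Either way $\alpha$ is the identity, and (a) holds. ∎

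**Proposition 3.7.** $[S]_{\mathrm C}\subseteq\mathrm{cl}_{\mathrm C}(S)$.

*Proof.* Let $r\in[S]_{\mathrm C}\setminus S$, and let $\zeta$ be an $S$-relation between $D,D'\in\overline{\mathrm C}$. By Lemma 2.1, it suffices to show that $\zeta$ respects $r$. Inverting $\zeta$ if necessary, assume that $|D'|\le|D|$. Say that a row *excludes* $r$ if one of its sets contains $S$ and omits $r$. No active row does so.

*The non-degenerate case.* Take $\gamma$ from Lemma 3.6. We first arrange that $\zeta$ follows $\gamma$ modulo $S$ on both sorts, and that $\gamma$ respects $r$.

Let $P\in S$ be mixed, so that $\gamma$ respects $P$. For $p\zeta p'$ and $x\zeta x'$ we have
$$x'Pp'\iff xPp\iff\gamma(x)P\gamma(p)\iff x'P\gamma(p).$$
Since $\zeta$ is surjective, $p'\approx_P\gamma(p)$. There are now three possibilities.

- The relation $<$ is not in $S$. Then $\zeta$ follows $\gamma$ modulo $S$. In case (a), $\gamma$ respects every relation. In cases (b) and (c), it respects the set of r1 or e3, respectively. That set is active and contains $S$, so it contains $r$.
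- The set $S$ contains $<$ and a mixed relation $P$. On points, $\zeta$ is an isomorphism $h$, and by Tab. 2 it differs from $\gamma$ in at most two points. In case (a) this forces $h=\gamma$ on points. Cases (b) and (c) cannot occur: there $P=P_2$, so $h$ agrees with $\gamma$ on $D^\circ$, where $\gamma$ is decreasing.
- The set $S$ contains $<$ and no mixed relation. Replace $\gamma$, on points only, by the isomorphism $h$ given by $\zeta$. In case (a) with $D$ finite, this changes nothing. In case (a) with $D$ infinite, the new map respects the set of u1. In case (b), it respects the set of r2, and $D\cong D'\cong D^\partial$. The set in question is active and contains $S$, so it contains $r$.

Now suppose that $u\zeta u'$ and $u'\ne\gamma(u)$. Then $S\setminus E\subseteq T(u',\gamma(u))$. By Lemma 3.2, the latter set is an intersection of cores of active rows of the sort of $u$. None of these rows excludes $r$. So $r$ is not the equality of that sort, and if $r\notin E$, then $u'\approx_r\gamma(u)$. Thus replacing $\gamma(u)$ by $u'$ never changes the truth of $r$. Since $\gamma$ respects $r$, so does $\zeta$.

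*Case (D1).* Here $S$ lies in the active set of e1 (if $|D|\ge4$) or of e2 (if $|D|=3$). So either $r$ is empty in both structures, and is respected, or $r\in\{=_p,P_1\}$. In the latter case $P_1\in S$, since otherwise p1 excludes $r$. Then $r$ is $=_p$, which $P_1$ defines.

*Case (D2).* By u2, we have $r\in E\cup\{<,P_0,P_1,\mathsf s\}$. If $r\in\{\mathsf s,=_i\}$, then $\mathsf s\in S$, since otherwise i1 excludes $r$. Then $r$ is $=_i$, which $\mathsf s$ defines.

So let $r\in\{=_p,<,P_0,P_1\}$, and put $S_0=S\cap\{<,P_0,P_1\}$. By p1, $S_0\ne\emptyset$. If $S_0$ is $\{<\}$ or $\{P_1\}$, then u1 or u3 shows that $r$ is $=_p$, which $S_0$ defines. If $|S_0|\ge2$, then $S_0$ defines $r$, because
$$\begin{aligned}
xP_0p&\leftrightarrow\exists q\,(xP_1q\wedge p<q),\\
xP_1p&\leftrightarrow\forall q\,(xP_0q\leftrightarrow q<p),\\
p<q&\leftrightarrow\exists x\,(xP_1p)\wedge\forall x\,(xP_1q\to xP_0p).
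\end{aligned}$$

Finally, let $S_0=\{P_0\}$. Then $D'$ is infinite too, since $\zeta$ induces a bijection between left endpoints. Row p2 would exclude $r$, so it is inactive, and neither order has a point $\top-1$. In both orders, $p<q$ is therefore equivalent to $\exists x\,(xP_0p\wedge\neg\, xP_0q)$. So $\zeta$ respects $<$ as well as $P_0$, and hence it respects $r$. ∎

## 4. Incompleteness Results in an Arbitrary Class

Several of the constructions below extend examples given in [CDS18] for particular orders.

**Proposition 4.1.** *Every active set is closed. Hence $\mathrm{cl}_{\mathrm C}(S)\subseteq[S]_{\mathrm C}$.*

*Proof.* Intersections of closed sets are closed. By Lemma 2.1, the relations respected by any $\emptyset$-relation between members of $\overline{\mathrm C}$ form a closed set.

*Point and interval rows.* Let $u\ne v$ have the same sort in some $D\in\mathrm C$. Their transposition respects exactly $T(u,v)\cup E$. Here we use that $<$ and the members of $\mathfrak A$ are asymmetric: if the transposition respects one of them, that relation does not hold between $u$ and $v$ in either direction. The union of the transposition with the identity respects the same relations, except for the equality of that sort. The claim follows from Lemma 3.2.

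*Rows e1 and e2.* Let $\pi$ transpose two non-greatest points of $D$. Use $\pi$ on points, and relate every interval starting at $a$ to every interval starting at $\pi(a)$. This respects $=_p$, $P_1$ and all empty relations, and it breaks $<$ and $P_0$. The remaining relations are omitted by the closed set $\{=_p,<,P_0,P_1\}$ of i1, or by $\{=_p,<,P_0,P_1,\mathsf b,\mathsf d,\mathsf o\}$ of i9, respectively.

*Row e3.* The map $\sigma$ respects this set and breaks $<$. It breaks $P_1$ and $P_3$ at $[1,2]$, $P_0$ at $[2,3]$, $P_4$ at $[0,1]$, and $\mathsf m,\mathsf s,\mathsf f,\mathsf o$ at $[0,2]$.

*Row r1.* The anti-isomorphism $D\to D^\partial$ respects this set. Every other relation is non-empty and is carried to a relation disjoint from it, so it is broken.

*Row r2.* Use the identity on points and an anti-automorphism on intervals. This respects the set and breaks $\mathsf m,\mathsf b,\mathsf s,\mathsf f,\mathsf o$. Each mixed relation is omitted by a closed superset: that of u1, treated next, if $D$ is infinite, and one from i3 or i3′ if $D$ is finite.

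*Rows u1–u3.* We use the Ehrenfeucht–Mostowski theorem [EM56]. A theory with an infinite model has a model containing an indiscernible sequence indexed by $\mathbb Q$, such that every automorphism of $(\mathbb Q,<)$ extends to an automorphism of the model. In a linear order this sequence is monotone. So some $D\in\overline{\mathrm C}$ contains $\mathbb Q$ as a suborder and has automorphisms $h$ and $k$ extending $q\mapsto q+1$ and $q\mapsto2q$.

- For u1, use $h$ on points and the identity on intervals. The interval $[0,2]$ and the points $-1,0,1,2$ show that every mixed relation is broken.
- For u2, send each $[0,c]$ to $[0,k(c)]$ and fix everything else. This respects the set of u2 and sends $[0,2]$ to $[0,4]$. The points $2,3$ show that $P_2,P_3,P_4$ are broken. The intervals $[2,3]$, $[3,4]$ and $[1,2]$ show the same for $\mathsf m$, $\mathsf b$ and $\mathsf f$, and $[1,3]$ does so for $\mathsf d$ and $\mathsf o$.
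- For u3, exchange the points $0$ and $1$, exchange each $[0,c]$ with $[1,h(c)]$, and fix everything else. This respects the set of u3 and breaks $<$ and $P_0$. The remaining relations are omitted by u2. ∎

## 5. Harvest: The Complete Picture for Every Class

**Theorem 5.1.** *Let $\mathrm C$ be any non-empty class of linear orders.*

1. *For all $S\subseteq\mathfrak R^+$ and $r\in\mathfrak R^+$, we have $FO+S\to_{\mathrm C}r$ if and only if every active set of Tab. 1 that contains $S$ also contains $r$.*
2. *The maximally $r$-incomplete sets are the maximal ones among the active sets omitting $r$. The minimally $r$-complete sets are the minimal sets contained in none of them.*
3. *Let $X$ be $\mathfrak R^+$, $\mathfrak I^+$ or $\mathfrak M^+$. The maximally $X$-incomplete subsets of $X$ are the maximal ones among the sets $M\cap X$, with $M$ active and $X\not\subseteq M$. The minimally $X$-complete subsets of $X$ are the minimal subsets contained in none of them.*

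*Proof.* Propositions 3.7 and 4.1 give the first statement, and the other two follow directly from it. ∎

Call a set of Tab. 1 *essential* if it is not an intersection of other sets of the table. By the theorem, an essential set is closed if and only if it is active. Taken with both equalities, the following sets are essential:

- those of p4, i9 and u1, which are maximal in the table;
- those of p3, i2, i3, i4 and i6, each of which has exactly one proper superset in the table;
- that of i5, all of whose proper supersets in the table contain $\mathsf d$;
- the set $E\cup\{<,\mathsf b,\mathsf d\}$ of i8, all of whose proper supersets in the table contain $\mathsf o$.

**Corollary 5.2.** *We have $\mathrm{cl}_{\mathrm C}=\mathrm{cl}_{\mathsf{Lin}}$ if and only if $\mathrm C$ contains orders of sizes $2$, $3$ and $4$ and its sizes have no finite bound. In particular, this holds for $\mathsf{Fin}$ and for the class of well-orders.*

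*Proof.* These conditions activate every row. They are necessary by the essential sets of p4, i9, i8 and u1. ∎

Tab. 3 gives some instances of the theorem. For $\mathsf{Lin}$ and $\mathsf{Dis}$ it yields the seven maximal sets of [CDS18].

**Table 3. Maximally $\mathfrak R^+$-incomplete sets.** In each case they are the sets of u1, u2 and u2′, together with $E\cup M$ for each listed $M$.

| Class | Sets $M$ |
|---|---|
| $\mathsf{Fin}$, well-orders, $\mathsf{Dis}$, $\mathsf{Lin}$ | $\mathfrak A\cup\{P_0,P_2,P_4\}$, $\{<,P_0,P_1,\mathsf b,\mathsf d,\mathsf o\}$, $\{<,P_3,P_4,\mathsf b,\mathsf d,\mathsf o\}$, $\{<,P_2,\mathsf b,\mathsf d,\mathsf o\}$ |
| $\{\mathbb N\}$ | $\mathfrak A\cup\{P_4\}$, $\{<,P_0,P_1,\mathsf d\}$, $\{<,P_3,P_4,\mathsf b\}$, $\{<,P_2,\mathsf o\}$ |
| $\{\mathbb Z\}$, $\mathsf{Unb}$ | $\{P_2,\mathsf d\}$, $\{<,P_2,\mathsf o\}$ |
| $\mathsf{Den}$ | $\mathfrak A\cup\{P_2\}$ |
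| $\{\mathbb Q\}$, $\{\mathbb R\}$ | $\{P_2,\mathsf d\}$ |
| $\{\mathbb R_{\ge0}\}$ | none |

The theorem also corrects an auxiliary entry of [CDS18, Section 4.2], which does not affect the main theorem there. The set $E\cup\{<,P_2,\mathsf b,\mathsf o\}$ is listed as $\mathsf d$-incomplete over $\mathsf{Lin}$, but it defines $\mathsf d$. It should be replaced by $E\cup\{<,\mathsf b,\mathsf o\}$ for $\mathsf d$, and $E\cup\{<,P_2,\mathsf d,\mathsf o\}$ should be added for $\mathsf b$.

**Corollary 5.3.** *As $\mathrm C$ ranges over the non-empty classes of linear orders, exactly 459 different operators $\mathrm{cl}_{\mathrm C}$ occur.*

*Proof.* By the essential sets, the operator determines which of the sizes 2, 3, 4 occur and whether the sizes have a finite bound.

*Bounded sizes.* All finite orders with at least five points activate the same rows. These rows include i2, and they are all activated by the four-point order as well. So there are three possibilities for the sizes above 3: none occurs, 4 occurs, or only larger ones occur. Sizes 2 and 3 are free. Discarding the empty class leaves $3\cdot4-1=11$ operators.

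*Unbounded sizes.* Size 2 activates only p4. It affects none of the distinctions below, so it contributes a factor of 2. If size 4 occurs, only the presence of size 3 remains to be decided, which gives 2 operators.

Suppose next that all members have at least five points. The active rows are then determined by these data:

- $\lambda\in\{0,1,2\}$, the number of active rows among i2′ and i3, and $\rho$, the same for i2 and i3′;
- the *end pattern*, that is, the active rows among p3, i4, i4′ and i6;
- whether i5 is active, and whether i7 is active;
- $\tau\in\{0,1,2\}$, the number of active rows among r1 and r2.

Here i3 implies i2′ and i5; i4 implies p3 and $\lambda\ge1$; i6 implies i4 and i4′; and r2 implies r1. The symmetric implications also hold.

The essential sets show that the operator determines $\lambda$, $\rho$, the end pattern and the status of i5. It determines the status of r1, since every other set containing that of r1, apart from the inactive e3, contains $\mathsf o$.

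The set of r2 is an intersection of other active sets exactly when $\max(\lambda,\rho)=2$. Indeed, it is the intersection of the sets of u1 and i3 (or i3′), and all its remaining supersets contain $\mathsf o$. Similarly, the sets of i7 are intersections of other active sets exactly when one of i4, i4′, i5 is active, since all their remaining supersets contain $\mathsf d$.

We claim that the numbers of operators are as follows.

| End pattern | none | p3 | p3, i4 | p3, i4′ | p3, i4, i4′ | all four |
|---|---|---|---|---|---|---|
| i5 active | 22 | 22 | 14 | 14 | 9 | 9 |
| i5 inactive | 11 | 8 | 6 | 6 | 2 | 1 |

For the first line, let $Y=\mathbb Q+4+\mathbb Q+5+\mathbb Q$, where numerals denote finite chains. Classes consisting of $Y$ and some orders $k+Y+l$, with $0\le k,l\le3$, realize all values of $\lambda$, $\rho$ and the end pattern allowed by the implications above. They have $\tau=0$, because the block of four points always precedes the block of five. Adding $Y^\partial$ gives $\tau=1$, and adding $\mathbb Q$ gives $\tau=2$.

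The six columns allow $9,9,6,6,4,4$ pairs $(\lambda,\rho)$, of which $4,4,2,2,1,1$ have $\max(\lambda,\rho)\le1$. These pairs give three operators each, and the others give two.

For the second line, every member either has no inner jump or has exactly one jump. It is therefore elementarily equivalent to $k+\mathbb Q+l$ with $k,l\le2$, or to $k+\mathbb Q+2+\mathbb Q+l$ with $k,l\le1$. Thus $\lambda,\rho\le1$. One can always raise $\tau$ to 1 by adding $1+\mathbb Q$ and $\mathbb Q+1$, and to 2 by adding $\mathbb Q$. The constraints on $\tau$ are these:

- In the first column, $\lambda=\rho=1$ requires $2+\mathbb Q$ and $\mathbb Q+2$, so $\tau\ge1$. Otherwise $\tau$ is free.
- The second column requires $1+\mathbb Q+1$ or $1+\mathbb Q+2+\mathbb Q+1$, so $\tau=2$. Here $\lambda$, $\rho$ and the status of i7 are free.
- In the third column, $\lambda=1$, while $\rho$ and $\tau$ are free. The fourth is symmetric.
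- The fifth requires $2+\mathbb Q+1$ and its reverse, so $\tau\ge1$.
- The sixth requires $2+\mathbb Q+2$, so $\tau=2$.

This proves the claim, and the entries sum to 124.

Adding the three-point order activates p1–p3, i9 and e2, with their symmetric rows. Of the distinctions above, only the status of p3 is lost. The $22+4$ operators of the second column in which i7 is redundant or inactive then merge with operators of the first column, leaving 98.

The total is $11+2\,(2+124+98)=459$. ∎

## 6. Conclusions

The expressive power of a point-interval language depends on a class of linear orders only through finitely many features. These are the occurrence of sizes 2, 3 and 4, the existence of a finite bound on the sizes, some configurations of endpoints and jumps, and two forms of invariance under reversal. Tab. 1 converts these features into the full classification. Languages whose primitives are unions of basic relations, and intervals over partial orders, are not covered here. Lemma 2.1 adapts to both settings, so the same approach can be tried there.
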